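\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{res}{Remarks}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\cL{\mathcal L}

\title[Single-point blow-up and sharp profile bounds]{Single-point blow-up and sharp profile bounds for exponential parabolic systems without a type I assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nonnegative, radially nonincreasing, spatially nonconstant solutions of
$$u_t=\delta_1\Delta u+e^{pv},\qquad v_t=\delta_2\Delta v+e^{qu},$$
for arbitrary $\delta_1,\delta_2,p,q>0$ and in any dimension. We show that every such solution satisfies
$$qu,\ pv\le 2|\log|x||+\log|\log|x||+C$$
near the origin, up to the blow-up time. This bound is optimal. It implies single-point blow-up, which Souplet and Tayachi had proved under a type~I hypothesis. For cyclic systems with any number of unknowns we obtain the same bound with a larger coefficient in front of the second term, again without any hypothesis on the blow-up rate.
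\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the system
\begin{equation}\label{two}
u_t=\delta_1\Delta u+e^{pv}-\kappa,\qquad v_t=\delta_2\Delta v+e^{qu}-\kappa,
\end{equation}
and with its cyclic version in $m\ge2$ unknowns,
\begin{equation}\label{cyc}
\partial_tu_i=\delta_i\Delta u_i+e^{p_{i+1}u_{i+1}}-\kappa,\qquad i\in\mathbb Z/m\mathbb Z.
\end{equation}
Here $\delta_i,p_i,p,q>0$ and $\kappa\in\{0,1\}$. The equations are posed in $(0,T)\times B_R$, where $T<\infty$, $0<R\le\infty$ and $B_R=\{x\in\R^n:|x|<R\}$, $n\ge1$. Write $\rho=|x|$. We call a classical solution \emph{admissible} if
\begin{equation}\label{adm}
u_i=u_i(t,\rho)\ge0\ \text{ and }\ \partial_\rho u_i\le0\ \text{ for all $i$},\qquad \partial_\rho u_j\not\equiv0\ \text{ for some $j$}.
\end{equation}
No boundary condition is imposed. The last requirement excludes homogeneous solutions, which may blow up everywhere.

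Friedman and Giga \cite{FG} proved single-point blow-up for \eqref{two} when $n=1$ and $\delta_1=\delta_2$. Souplet and Tayachi \cite[Theorem~1.1]{ST} allowed any $n,\delta_1,\delta_2$, for admissible solutions obeying the type~I estimate. In the notation of \eqref{cyc}, this estimate reads
\begin{equation}\label{typeI}
p_i\|u_i(t)\|_\infty\le|\log(T-t)|+C\qquad\text{for all $i$ and all $t$ close to $T$.}
\end{equation}
They verified \eqref{typeI} for classes of time-increasing solutions. Their proof does not cover general admissible solutions, and they left open the case $m\ge3$; see Remarks~1.1(c) and the last remark of Section~5 in \cite{ST}. For power nonlinearities, single-point blow-up is known from \cite{S09,MST,Ma}, and no rate assumption is needed in \cite{MST}.

Less is known about the size of the singularity. For the scalar equation $u_t=\Delta u+e^u$, the method of Friedman and McLeod \cite{FM} gives $u\le2|\log|x||+\log|\log|x||+C$; see \cite{BE,S22}, and \cite{Ch} for more general scalar nonlinearities. For \eqref{two} with $\kappa=0$ and arbitrary diffusivities, Ghoul, Nguyen and Zaag \cite{GNZ} constructed stable blow-up solutions with final profile $qu(T,x)\sim\log(c|x|^{-2}|\log|x||)$. We know of no corresponding upper bound for general radial solutions of the system.

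Our main result removes \eqref{typeI} and provides such a bound.

\begin{thm}[Single-point blow-up with sharp bound]\label{th1}
Let $(u,v)$ be an admissible solution of \eqref{two}. There exist $C,\rho_1>0$ such that
\begin{equation}\label{sharp}
\max\{qu(t,x),\,pv(t,x)\}\le2|\log|x||+\log|\log|x||+C
\end{equation}
for $T/2\le t<T$ and $0<|x|\le\rho_1$. In particular, $u$ and $v$ are bounded on $[T/2,T)\times\{\rho\le|x|<R\}$ for each $\rho\in(0,R)$.
\end{thm}

\begin{thm}[Any number of unknowns]\label{th2}
Let $m\ge3$ and let $(u_i)$ be an admissible solution of \eqref{cyc}. There exist $N\ge1$ and $C,\rho_1>0$ such that, for all $i$,
\begin{equation}\label{general}
p_iu_i(t,x)\le2|\log|x||+N\log|\log|x||+C,\qquad T/2\le t<T,\quad 0<|x|\le\rho_1.
\end{equation}
In particular, the origin is the only possible blow-up point. If \eqref{typeI} holds, one can take $N=1$.
\end{thm}

\begin{res}
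(a) The theorems apply to the Dirichlet and Neumann problems in a ball and to the Cauchy problem. They cover all bounded, nonnegative, radially nonincreasing data leading to blow-up (nonconstant data, in the last two cases). This includes the Dirichlet problem with $\kappa=0$, which is not covered by \cite[Theorem~1.2]{ST}.

(b) Neither coefficient in \eqref{sharp} can be lowered. Indeed, when $\delta_i=p_i=1$ and $\kappa=0$, solutions of the scalar equation solve \eqref{cyc}, and there are radially decreasing ones with $u(T,x)=2|\log|x||+\log|\log|x||+O(1)$; see \cite{BB,S22}. For unequal diffusivities, \eqref{sharp} has the same form as the profile in \cite{GNZ}.

(c) When \eqref{typeI} holds, for instance for the solutions in \cite[Theorem~1.2]{ST}, we obtain for every $m$ the space-time bound $e^{p_iu_i}\le C\bigl(T-t+|x|^2/|\log|x||\bigr)^{-1}$ near $(T,0)$.

(d) For $m\ge3$, we do not know whether $N=1$ is possible without \eqref{typeI}.
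\end{res}

\section{Outline of proof}

The proofs in \cite{FG,S09,MST,ST} apply the maximum principle to functions like $u_\rho+\varepsilon c(\rho)e^{\gamma u}$. This requires a prior comparison between the components, and that is where $\delta_1=\delta_2$ or \eqref{typeI} is used. We argue differently.

We work in similarity variables $(s,y)$, as in \cite{GK}, and measure the oscillation of the solution on the annulus $1\le|y|\le3$ by a quantity $F(s)$. No upper bound is needed in the inner region $|y|<1/2$, so the blow-up rate at the origin plays no role. For $m=2$ the argument has three parts.

\begin{enumerate}
\item Where $F$ is small compared with the size of the solution, the components are comparable. Otherwise, going backward in time, one of them would become negative.
\item If $\rho^2e^{qu}$ or $\rho^2e^{pv}$ first reaches a large level $K$ at the radius $\rho$, then $F\le C/K$ at some time $s\approx2|\log\rho|$.
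\item As long as $F\le\eta$, it decays at a rate at most $C\eta$. Hence $F$ cannot fall much below $1/s$, and $K\le C|\log\rho|$.
\end{enumerate}

Several ingredients have classical counterparts. We use the familiar fact that $-u_\rho/\rho$ solves a heat equation in dimension $n+2$. The ratio in Lemma~\ref{alpha} is an averaged form of the auxiliary function of \cite{FM}. The rate $1/s$ is that of the neutral mode in the scalar theory \cite{BB}. Finally, the exponentials of our annular averages approximately solve the hypercycle equations, and Lemma~\ref{flat} is a quantitative version of their permanence property (see \cite{HS}).

Section~3 introduces $F$ and the averages. Section~4 compares the components. Both theorems are proved in Section~5.

\section{Similarity variables and oscillation estimates}

From now on $(u_i)$ is an admissible solution of \eqref{cyc} with $m\ge2$. Positive constants $c,C,C_1,\dots$ may depend on the solution and on the data of the problem. They never depend on the parameters $t_*,r_*,D,N,\rho_1,A,\Lambda$ introduced below.

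\subsection{Rescaling}
Set $v_i=p_iu_i+\log p_{i-1}$ and $b_i=\kappa p_i$. Then $v_i\ge-C$ and
$$\partial_tv_i=\delta_i\Delta v_i+e^{v_{i+1}}-b_i.$$
The functions $w_i=-\rho^{-1}\partial_\rho v_i\ge0$ are smooth. Regarded as radial functions on $\R^{n+2}$, they satisfy
\begin{equation}\label{w}
\partial_tw_i-\delta_i\Delta w_i=e^{v_{i+1}}w_{i+1}\ge0.
\end{equation}
Fix $R_0\in(0,1)$ with $2R_0<R$. By \eqref{adm} and the strong maximum principle, applied in turn to $w_j,w_{j-1},\dots$, there is $t_0\in(T/2,T)$ such that all the $w_i(t_0)$ are positive. Comparison with a decaying multiple of the first Dirichlet eigenfunction of $B_{2R_0}$ gives $w_i\ge c$ for $t_0\le t<T$ and $\rho\le R_0$.

Fix $s_0>0$ with $e^{-s_0}\le(T-t_0)/2$ and $4e^{-s_0/2}\le R_0$. Given $t_*\in[(t_0+T)/2,T)$ and $r_*>0$ with $s_*:=-2\log r_*\ge s_0+4$, put
$$s=-\log(t_*+r_*^2-t),\qquad y=e^{s/2}x,\qquad V_i=v_i-s,\qquad W_i=e^{-s}w_i.$$
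We consider $s_0\le s\le s_*$ and $|y|\le R_0e^{s/2}$. These values of $s$ correspond to times in $[t_0,t_*]$. With $\cL_i=\delta_i\Delta-\frac y2\cdot\nabla$, we have
\begin{align}
\partial_sV_i&=\cL_iV_i+e^{V_{i+1}}-1-b_ie^{-s}&&(y\in\R^n),\label{V}\\
\partial_sW_i&=\cL_iW_i-W_i+e^{V_{i+1}}W_{i+1}&&(y\in\R^{n+2}),\label{W}
\end{align}
and
\begin{equation}\label{low}
V_i\ge-s-C,\qquad W_i\ge ce^{-s}.
\end{equation}
We write $V_i(s,r)$ for the value at $|y|=r$. Define
$$a_i(s)=V_i(s,1)-V_i(s,3)=\int_1^3rW_i(s,r)\,dr,\qquad g_i(s)=e^{V_{i+1}(s,1)}-e^{V_{i+1}(s,3)},$$
$$F_i(s)=\max_{s_0\le\sigma\le s}e^{\sigma-s}a_i(\sigma)+\int_{s_0}^se^{\sigma-s}g_i(\sigma)\,d\sigma,\qquad F=\max_iF_i.$$
These functions are continuous, and
\begin{equation}\label{Fmon}
e^sF_i(s)\ \text{ is nondecreasing},\qquad F_i(s)\ge a_i(s)\ge ce^{-s}.
\end{equation}

\subsection{Estimates of Harnack type}

\begin{lem}\label{har}
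Let $s_0\le s\le s_*$.

{\rm(i)} We have $F_i(s)\le C\bigl(V_i(s,1/2)-V_i(s,4)\bigr)$.

{\rm(ii)} If $s\le s_*-1$ and $3\le Y\le R_0e^{s/2}$, then
$$F_i(s)+V_i(s,1)-V_i(s,Y)\le C_Y\min_{|y|\le Y}W_i(s+1,y)\le C_Ya_i(s+1).$$

{\rm(iii)} If $s+1\le s'\le\min(s+2,s_*)$, then $F_i(s)\le Ca_i(s')$.
\end{lem}

\begin{proof}
Let $G_i$ be the Dirichlet heat kernel of $\partial_t-\delta_i\Delta$ in the ball $B_{2R_0}$ of $\R^{n+2}$. We use the standard interior lower bound (see \cite{Ar})
\begin{equation}\label{G}
G_i(\tau,x,x')\ge c\tau^{-(n+2)/2}e^{-C|x-x'|^2/\tau},\qquad |x|,|x'|\le R_0,\quad0<\tau\le R_0^2.
\end{equation}
Since $w_i\ge0$ on $\partial B_{2R_0}$, equation \eqref{w} gives, for $t_1<t$,
\begin{equation}\label{duh}
w_i(t,x)\ge\int G_i(t-t_1,x,x')w_i(t_1,x')\,dx'+\int_{t_1}^t\!\!\int G_i(t-t',x,x')(e^{v_{i+1}}w_{i+1})(t',x')\,dx'dt'.
\end{equation}
If the time $t'$ corresponds to $\sigma$ and $r'=e^{-\sigma/2}$, polar coordinates in $\R^{n+2}$ yield
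\begin{equation}\label{mass}
\int_{r'<|x'|<3r'}w_i\,dx'\ge c(r')^na_i(\sigma),\qquad
\int_{r'<|x'|<3r'}e^{v_{i+1}}w_{i+1}\,dx'\ge c(r')^ne^\sigma g_i(\sigma).
\end{equation}
Note also that $dt'=e^{-\sigma}d\sigma$.

(i) Let $t$ correspond to $s$, let $r=e^{-s/2}$ and let $\mathcal A=\{r/2<|x|<4r\}$. For $\sigma<s$ and $r'<|x'|<3r'$, we have
$$\int_{\mathcal A}G_i(t-t',x,x')\,dx\ge c(r/r')^{n+2}.$$
Indeed, $t-t'=(r')^2-r^2$. If $r'\ge1.1r$, this is comparable to $(r')^2$, and \eqref{G} applies on all of $\mathcal A$. Otherwise $\mathcal A$ contains the ball of center $x'$ and radius $\sqrt{t-t'}$, and we apply \eqref{G} on that ball. Now integrate \eqref{duh} over $\mathcal A$. The left side is at most $Cr^n(V_i(s,1/2)-V_i(s,4))$. Since $(r/r')^2=e^{\sigma-s}$, \eqref{mass} gives (i).

(ii) Let $t$ correspond to $s+1$ and let $\sigma\le s$. Then $t-t'$ is comparable to $(r')^2$. Hence $G_i\ge c_Y(r')^{-n-2}$ for $|x|,|x'|\le\min(Yr',R_0)$. The bound for $F_i(s)$ follows from \eqref{duh} and \eqref{mass}. The bound for $V_i(s,1)-V_i(s,Y)$ follows in the same way, taking $\sigma=s$ and the annulus $r'<|x'|<Yr'$. The last inequality is clear from the formula for $a_i$.

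(iii) By \eqref{Fmon} and (ii), $F_i(s)\le eF_i(s'-1)\le Ca_i(s')$.
\end{proof}

\subsection{Annular averages}
Fix nonnegative $\chi_1,\chi_2\in C_c^\infty(\R^n)$ of integral $1$, supported in $\{1<|y|<2\}$ and $\{2<|y|<3\}$ respectively. Set
$$k_i(s)=\int V_i\chi_1\,dy,\qquad h_i(s)=\int V_i\chi_2\,dy,$$
so that
$$V_i(s,1)\ge k_i\ge V_i(s,2)\ge h_i\ge V_i(s,3).$$
We write $\max h$ and $\min h$ for the extrema over $i$.

Since $\cL_i$ annihilates constants, integration by parts gives $\int(\cL_iV_i)\chi_l=O(a_i)$ for $l=1,2$. Also $b_ie^{-s}=O(a_i)$ by \eqref{Fmon}. Thus \eqref{V} implies
\begin{align}
k_i'&\ge e^{h_{i+1}}-1-Ca_i,\label{k}\\
h_i'&=S_i-1+O(a_i),\qquad S_i:=\int e^{V_{i+1}}\chi_2\,dy.\label{h}
\end{align}
By radial monotonicity,
\begin{equation}\label{S}
S_i\le e^{k_{i+1}},\quad|S_i-e^{h_{i+1}}|\le g_i,\quad|\log S_i-h_{i+1}|\le a_{i+1},\quad g_i\ge e^{h_{i+1}}(1-e^{-a_{i+1}}).
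\end{equation}

We also average the gradients. With $\zeta=((|y|-1)(2-|y|))_+$, let
$$\alpha_i(s)=\int_{\R^{n+2}}W_i\zeta^3\,dy,\qquad\mu(s)=\min_i\alpha_ie^{-h_{i+1}}.$$
Clearly $c\min_{|y|\le3}W_i\le\alpha_i\le Ca_i$.

\begin{lem}\label{alpha}
Let $0<\tau\le1$ and $s_0+1\le s\le s_*-\tau$.

{\rm(i)} We have $\mu(s)\le Ce^{CF(s+\tau)}\mu(s+\tau)$.

{\rm(ii)} If $\min h\ge-M$ on $[s,s+\tau]$, then $F(s-1)\le C_M\tau^{1-m}\min_i\alpha_i(s+\tau)$.
\end{lem}

\begin{proof}
The formal adjoint satisfies $\cL_i^*\zeta^3\ge6\delta_i\zeta|\nabla\zeta|^2-C\zeta^2\ge-C\zeta^3$. Moreover $V_{i+1}\ge h_{i+1}$ on the support of $\zeta$. Hence \eqref{W} gives
\begin{equation}\label{al}
\alpha_i'\ge-C\alpha_i+e^{h_{i+1}}\alpha_{i+1}.
\end{equation}
By \eqref{h} and \eqref{S}, the functions $\mu_i=\alpha_ie^{-h_{i+1}}$ then satisfy
$$\mu_i'\ge e^{h_{i+2}}(\mu_{i+1}-\mu_i)-(C+g_{i+1}+Ca_{i+1})\mu_i.$$
The first term is nonnegative at an index realizing the minimum. So $(\log\mu)'\ge-C-\sum_i(g_i+Ca_i)$ almost everywhere, and (i) follows by integration.

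Under the assumption of (ii), repeated integration of \eqref{al} gives $\alpha_i(s+\tau)\ge c_M\tau^l\alpha_{i+l}(s)$ for $0\le l\le m-1$. Since $F_j(s-1)\le C\alpha_j(s)$ for all $j$ by Lemma~\ref{har}(ii), assertion (ii) follows.
\end{proof}

\section{Comparison of the components}

We begin with the lemma responsible for the sharp result when $m=2$.

\begin{lem}\label{two-lem}
Let $m=2$ and $M\ge1$. There exist $\theta\in(0,1)$ and $\bar s$, depending on $M$, with the following property. If $\bar s\le s\le s_*$ and
$$h_j(s)\ge-M,\qquad F_j(s)\le M,\qquad F_{j+1}(s)\le\theta e^{h_j(s)},$$
then $k_{j+1}(s)\ge h_j(s)-1/\theta$.
\end{lem}

\begin{proof}
We may take $j=1$. Put $P=e^{h_1(s)}$ and suppose that $k_2(s)<\log P-1/\theta$. For $\sigma\le s$ write $L=s-\sigma$. Let $J=[\sigma_0,s]$ be the largest subinterval of $[s_0,s]$ ending at $s$ on which
\begin{equation}\label{boot}
h_1(\sigma)\ge\log P+L-1.
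\end{equation}
We show that $\sigma_0=s_0$ if $\theta$ is small enough in terms of $M$.

By \eqref{S} and \eqref{boot}, $g_2\ge Pe^{L-1}(1-e^{-a_1})$ on $J$. Since $F_2(s)\le\theta P$, this gives
\begin{equation}\label{feed}
\int_J(1-e^{-a_1})\,d\sigma\le e\theta.
\end{equation}
If $\sigma\in J$ and $\sigma\le s-2$, then \eqref{feed} provides $s'\in[\sigma+1,\sigma+2]$ with $a_1(s')\le2e\theta$. Hence $a_1(\sigma)\le C\theta$ by Lemma~\ref{har}(iii). On $[s-2,s]$ we have $a_1\le e^2M$. So $a_1\le C_M$ on $J$, and \eqref{feed} improves to
$$\int_Ja_1\,d\sigma\le C_M\theta.$$

Next, $a_2(\sigma)\le\theta Pe^L$. By \eqref{k} and \eqref{boot}, $k_2'\ge\frac14Pe^L-1$ on $J$. Therefore
\begin{equation}\label{deep}
k_2(\sigma)\le\log P-\frac1\theta+L-\frac P4(e^L-1),\qquad\sigma\in J,
\end{equation}
and
$$\int_Je^{k_2}\,d\sigma\le e^{-1/\theta}\int_0^\infty Pe^Le^{-P(e^L-1)/4}\,dL=4e^{-1/\theta}.$$
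Since $h_1'\le e^{k_2}-1+Ca_1$, we obtain on $J$
$$h_1(\sigma)\ge\log P+L-4e^{-1/\theta}-C_M\theta\ge\log P+L-\tfrac12.$$
This is strictly better than \eqref{boot}, so $\sigma_0=s_0$.

Now take $\sigma=s_0$ in \eqref{deep}. Using \eqref{low} and $\log P\le P$, we get
$$-s_0-C\le L-\tfrac14P(e^L-5),\qquad L=s-s_0.$$
As $P\ge e^{-M}$, this is impossible when $s$ is large.
\end{proof}

In what follows, $D\ge3$ is a number such that
\begin{equation}\label{D}
s_*\le D,\qquad V_i\ge-D,\qquad V_i(s,1)\le D\ \text{ for }s_*-2\le s\le s_*.
\end{equation}
We treat three cases together:
\begin{center}
(a) $m=2$;\qquad(b) $m\ge3$ and \eqref{typeI} holds;\qquad(c) $m\ge3$, with no further assumption.
\end{center}
Set $\Gamma=1$ in cases (a) and (b), and $\Gamma=\log D$ in case (c). In case (b), since $T-t\ge t_*-t=e^{-s}(1-e^{s-s_*})$, we have
\begin{equation}\label{tI}
e^{V_i(s,y)}\le C\Bigl(1+\frac1{s_*-s}\Bigr),\qquad s_0\le s<s_*.
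\end{equation}

The next lemma concerns the times at which one component is large.

\begin{lem}\label{large}
For each $M\ge1$ there is $C_M$ with the following property. If $s_*\ge C_M$, $s\in[s_*-1,s_*]$ and
$$F_j(s)\le M\Gamma,\qquad e^{h_j(s)}\ge e^{C_M\Gamma}(1+F(s)),$$
then $k_{j+1}(s)\ge h_j(s)-C_M\Gamma$.
\end{lem}

\begin{proof}
Case (a) is contained in Lemma~\ref{two-lem}. In the other cases, put $P=e^{h_j(s)}$ and $\tau=B/P$. Here $B$ is a large constant in case (b), and $B=25D$ in case (c). If $C_M$ is large, then $\tau\le1$, and the terms $1+Ca_i$ in \eqref{k} and \eqref{h} have integral at most $1$ over $J=[s-\tau,s]$.

Suppose that $k_{j+1}(s)\le-\log\tau-1$. By \eqref{k}, $k_{j+1}\le-\log\tau$ on $J$. By \eqref{h} and \eqref{S}, it follows that $h_j\ge\log P-2$ on $J$. In case (b), \eqref{tI} at time $s-\tau$ then gives $e^{-2}P\le CP/B$, which is false for large $B$. In case (c), \eqref{k} gives
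$$k_{j-1}(s)-k_{j-1}(s-\tau)\ge e^{-2}B-1>2D,$$
contrary to \eqref{D}. Hence $k_{j+1}(s)>\log P-\log B-1$.
\end{proof}

The last lemma concerns the intervals on which $F$ is small.

\begin{lem}\label{flat}
There exist $\theta_0,\bar s,C_*>0$, and for each $M\ge1$ a constant $C_M\ge1$, with the following property. Let $\bar s\le\sigma_1<\sigma_2\le s_*-1$, and assume that
$$F\le\theta_0\ \text{ on }[\sigma_1,\sigma_2],\qquad\max h(\sigma_2)\ge-M\Gamma,\qquad\min h(\sigma_2)\le M\Gamma.$$
Then $|h_i|\le C_*$ on $[\sigma_1+C_M\Gamma,\sigma_2-C_M\Gamma]$ for all $i$.
\end{lem}

\begin{proof}
For small $\theta_0$, \eqref{h} and \eqref{S} give
\begin{equation}\label{ode}
\tfrac12e^{h_{i+1}}-2\le h_i'\le2e^{h_{i+1}}-\tfrac12\qquad\text{on }[\sigma_1,\sigma_2].
\end{equation}
If $\max h<-3$ at some time, then $\max h$ decreases at rate at least $1/4$ from then on. If $\min h>3$, then $\min h$ increases at rate at least $1$ from then on. The conditions at $\sigma_2$ therefore imply
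\begin{equation}\label{act}
\max h\ge-3\ \text{ and }\ \min h\le3\quad\text{on }[\sigma_1,\sigma_3],\qquad\sigma_3:=\sigma_2-4M\Gamma.
\end{equation}

In case (a), apply Lemma~\ref{two-lem} with $M=3$ to the larger of $h_1,h_2$. Since $h_i\ge k_i-a_i$, we get $|h_1-h_2|\le C$ on $[\sigma_1,\sigma_3]$, and \eqref{act} concludes the proof. For the other cases we use two claims.

\smallskip
\emph{Claim 1. If $H\ge3$ and $\max h\le H$ on $[\sigma-20^mH,\sigma]\subset[\sigma_1,\sigma_3]$, then $\min h(\sigma)\ge-20^mH$.}

Suppose $h_j(\sigma)\le-20L$ with $H\le L\le20^{m-1}H$. Since $h_j'\ge-2$, we have $h_j\le-4L$ on $[\sigma-8L,\sigma]$. So $h_{j-1}'\le-1/4$ there, and $h_{j-1}(\sigma)\le H-2L\le-L$. If the claim failed, $m-1$ applications of this would give $\max h(\sigma)\le-20H$, contrary to \eqref{act}.

\smallskip
\emph{Claim 2. If $\beta\ge3$, $\sigma\in[\sigma_1,\sigma_3-m]$ and $\min h(\sigma)\ge-\beta$, then $\max h(\sigma)\le\log\beta+C$.}

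Let $H=\log\beta+C$, with $C$ so large that $H>2m+3$ and $\frac12e^{H-2m}\ge H+\beta+2m+2$. All the $h_i$ are at least $-\beta-2m$ on $[\sigma,\sigma+m]$. Suppose $h_j(\sigma)\ge H$. Then $h_j\ge H-2m$ on this interval, so $h_{j-1}(\sigma+1)\ge H$ by \eqref{ode}. Inductively, $h_{j-l}(\sigma+l)\ge H$ for $l\le m-1$. Hence $\min h(\sigma+m)\ge H-2m>3$, contrary to \eqref{act}.

\smallskip
In case (b), \eqref{tI} gives $\max h\le C$, and Claim~1 gives the lower bound.

In case (c), the two claims provide a constant $C_1\ge3$ such that, for $\beta\ge3$ and $\sigma'\ge\sigma_1$,
$$\min h\ge-\beta\text{ on }[\sigma',\sigma_3-m]\ \Longrightarrow\ \min h\ge-C_1\log\beta\text{ on }[\sigma'+C_1\log\beta,\sigma_3-m].$$
Start from $\beta=D$ and $\sigma'=\sigma_1$, and repeat as long as $C_1\log\beta\le\beta/2$. The process stops with $\beta\le C$. The left endpoint has then moved by at most $2C_1\log D$. Claim~2 now gives the upper bound.
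\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

Take $N=1$ in cases (a) and (b). In case (c), $N$ is chosen large with respect to the finitely many constants appearing below, none of which depends on $N$. Fix $\rho_1\le e^{-N}$ so small that $s_*$ is large enough for the preceding lemmas whenever $r_*\le\rho_1$. Define
$$Q(t)=\max_i\ \sup_{0<\rho\le\rho_1}\frac{\rho^2e^{v_i(t,\rho)}}{|\log\rho|^N},\qquad t_0\le t<T.$$
The function $Q$ is continuous. It suffices to prove that it is bounded, since the solution is locally bounded in space for $T/2\le t\le t_0$ and is radially nonincreasing. We assume that $Q$ is unbounded and derive a contradiction in six steps.

\smallskip
\textbf{Step 1.} \emph{Choice of the scales.}
For large $A$, let $t_*$ be the first time at which $Q=A$. Then $t_*\to T$ as $A\to\infty$. The value $Q(t_*)$ is attained for some index $j$ and some $\rho_*\in(0,\rho_1]$. Set
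$$K=A|\log\rho_*|^N,\qquad D=3(|\log\rho_*|+\log K).$$
Since $D\le3(1+N+\log A)|\log\rho_*|$, we have $K/D^N\to\infty$ as $A\to\infty$. Hence, for each of the constants $C$ met below,
\begin{equation}\label{K}
De^{C\Gamma}/K\to0\qquad\text{as }A\to\infty.
\end{equation}
In case (c) this requires $N\ge C+1$, and it is the only condition imposed on $N$. From now on $A$ is as large as needed.

We shall use the radii $r_*=4^{-l}\rho_*$, $1\le l\le m$. For each of them, the choice of $t_*$, radial monotonicity and $|\log\rho_*|\ge N$ give
\begin{equation}\label{up}
V_i(s,y)\le\log K+C\qquad\text{for }s_*-2\le s\le s_*,\ |y|\ge1/2.
\end{equation}
With \eqref{low}, this shows that \eqref{D} holds. By Lemma~\ref{har}(i), we also have $F(s_*)\le CD$.

\smallskip
\textbf{Step 2.} \emph{All the components are large at time $t_*$.}
We claim that
\begin{equation}\label{ind}
v_{j+l}(t_*,4^{-l}\rho_*)\ge\log(K/\rho_*^2)-C\Gamma,\qquad0\le l\le m-1.
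\end{equation}
This is true for $l=0$. Assume it for some $l\le m-2$, and take $r_*=4^{-l-1}\rho_*$. Then $V_{j+l}(s_*,4)\ge\log K-C\Gamma$. So $h_{j+l}(s_*)\ge\log K-C\Gamma$, and $F_{j+l}(s_*)\le C\Gamma$ by \eqref{up} and Lemma~\ref{har}(i). In view of \eqref{K} and $F(s_*)\le CD$, Lemma~\ref{large} applies. It gives
$$V_{j+l+1}(s_*,1)\ge k_{j+l+1}(s_*)\ge\log K-C\Gamma,$$
which is \eqref{ind} for $l+1$.

For the rest of the proof we fix $r_*=4^{-m}\rho_*$. By \eqref{up}, \eqref{ind}, Lemma~\ref{har}(i) and \eqref{Fmon},
\begin{equation}\label{end}
\min h(s_*)\ge\log K-C\Gamma,\qquad F\le C\Gamma\ \text{ on }[s_*-3,s_*].
\end{equation}

\smallskip
\textbf{Step 3.} \emph{A time at which $F$ is very small.}
We show that there is $s_2\le s_*-1$ with
\begin{equation}\label{s2}
F(s_2)\le\varepsilon:=e^{C\Gamma}/K,\qquad\max h(s_2)\ge-C\Gamma,\qquad\min h(s_2)\le C\Gamma.
\end{equation}
By \eqref{h}, \eqref{S} and \eqref{end},
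\begin{equation}\label{rough}
e^{h_{i+1}-C\Gamma}-C\Gamma\le h_i'\le e^{h_{i+1}+C\Gamma}+C\Gamma\qquad\text{on }[s_*-3,s_*].
\end{equation}
Apply Lemma~\ref{large} $m-1$ times, together with $h_i\ge k_i-a_i$. This yields a constant $C_1$ such that, on $[s_*-1,s_*]$,
$$\max h\ge C_1\Gamma\quad\Longrightarrow\quad\min h\ge\max h-C_1\Gamma.$$

Let $H=C_2\Gamma$, where $C_2\ge C_1+1$ is a large constant. By \eqref{end} and \eqref{K}, $\max h(s_*)>H$. Let $[\hat s,s_*]$ be the largest subinterval of $[s_*-1,s_*]$ ending at $s_*$ on which $\max h\ge H$. On this interval, $z=\min h$ satisfies $z\ge H-C_1\Gamma$. So $z'\ge\frac12e^{z-C\Gamma}$ almost everywhere, by \eqref{rough}. Integrating, we get
$$s_*-\hat s\le2e^{C\Gamma-z(\hat s)}\le\tfrac12.$$
Thus $\max h(\hat s)=H$, and $1\le h_i(\hat s)\le H$ for all $i$.

By \eqref{end}, $\mu(s_*)\le e^{C\Gamma}/K$. Lemma~\ref{alpha}(i) then gives
$$\min_i\alpha_i(\hat s)\le e^H\mu(\hat s)\le e^{C\Gamma}/K.$$
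The left inequality in \eqref{rough} shows that $h_i\le C\Gamma$ on $[\hat s-2,\hat s]$. The right one then gives $h_i'\le e^{C\Gamma}$ there. Hence $\min h\ge0$ on $[\hat s-\tau,\hat s]$, for some $\tau=e^{-C\Gamma}\le1$.

Put $s_2=\hat s-\tau-1$. The first assertion in \eqref{s2} follows from Lemma~\ref{alpha}(ii), and the third has just been proved. For the second, \eqref{rough} shows that $h_i'\le C\Gamma$ for all $i$ whenever $\max h\le-C\Gamma$. It remains to recall that $\max h(\hat s)>0$ and $\hat s-s_2\le2$.

\smallskip
\textbf{Step 4.} \emph{An interval on which $F$ is small and the averages are bounded.}
Let $E=C_M\Gamma\ge1$ be given by Lemma~\ref{flat}, with $M$ the constant in \eqref{s2}. Let $\Lambda\ge e^4$ be a number to be fixed at the end, independently of $A$. Put
$$\eta=\Lambda e^E\varepsilon,\qquad\ell=\log(1/\eta),\qquad s_3=s_2-E.$$
By \eqref{K}, we have $\eta\to0$ as $A\to\infty$, and we may assume that
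\begin{equation}\label{eta}
\eta D\le1,\qquad E\le\ell/4.
\end{equation}
Since $F(s_0)\ge ce^{-s_0}>\eta>F(s_2)$, there is a largest $s_1\in(s_0,s_2)$ with $F(s_1)=\eta$. From \eqref{Fmon} we obtain $s_1\ge\ell-C$ and $s_3\ge s_1+4$, as well as
\begin{equation}\label{Fs}
F(s_3)\le\eta/\Lambda,\qquad F(s)\le\eta(1+e^{s_1-s})\quad\text{on }[s_0,s_2].
\end{equation}
In particular, $F\le2\eta^{1/4}\le\theta_0$ on $[s_1-\frac34\ell,s_2]$, and $s_1-\frac34\ell\ge\frac14\ell-C\ge\bar s$. Lemma~\ref{flat}, \eqref{eta}, \eqref{h} and \eqref{S} now give
\begin{equation}\label{bal}
|h_i|\le C_*,\qquad|h_i'+1-e^{h_{i+1}}|\le CF\qquad\text{on }[s_1',s_3],\quad s_1':=s_1-\ell/2.
\end{equation}
Note that $s_1'\to\infty$ as $A\to\infty$.

\smallskip
\textbf{Step 5.} \emph{A polynomial lower bound in space.}
Let $d_i(s,y)=h_i(s)-V_i(s,y)$. This function is nondecreasing in $|y|$ and nonnegative for $|y|\ge3$. By \eqref{V}, \eqref{Fmon} and \eqref{bal}, for $s\in[s_1',s_3]$ and $|y|\ge3$,
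\begin{equation}\label{d}
\partial_sd_i-\cL_id_i\le e^{h_{i+1}}(1-e^{-d_{i+1}})+CF\le C_3d_{i+1}+C_3F.
\end{equation}
Fix $\nu=16+8C_3$, and then $Y\ge3$ with $Y^2\ge4(\nu+n)\max_i\delta_i$. Both in dimension $n$ and in dimension $n+2$,
\begin{equation}\label{pow}
\cL_i|y|^\nu\le-\tfrac\nu4|y|^\nu\qquad\text{for }|y|\ge Y.
\end{equation}
In the region $\{s_1'\le s\le s_3,\ Y\le|y|\le R_0e^{s/2}\}$, consider
$$\bar d=\gamma(s)|y|^\nu,\qquad\gamma(s)=C_4\eta\bigl(1+e^{4(s_1-s)}\bigr),\qquad C_4\ge2.$$
We have $\gamma'\ge-4\gamma$, and $\gamma\ge C_4F/2$ by \eqref{Fs}. Hence
$$\partial_s\bar d-\cL_i\bar d\ge(\tfrac\nu4-4)\bar d\ge C_3\bar d+C_3F.$$
If the constant $C_4$ is large, then $d_i\le\bar d$ on each part of the parabolic boundary:
\begin{itemize}
\item At $s=s_1'$, we have $d_i\le C_*+D$, while $\gamma\ge C_4/\eta\ge C_4D$.
\item At $|y|=Y$, Lemma~\ref{har}(ii) and \eqref{Fs} give $d_i\le CF(s+1)\le C\eta(1+e^{s_1-s})$.
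\item At $|y|=R_0e^{s/2}$, we have $d_i\le C+s$ by \eqref{low}, while $\bar d\ge cC_4e^{(\nu/2-1)s}$ by \eqref{Fmon}.
\end{itemize}
The system \eqref{d} is cooperative, so $d_i\le\bar d$ in the region. Using monotonicity for $|y|\le Y$, we conclude that
\begin{equation}\label{poly}
d_i(s,y)\le C\eta(1+|y|^\nu),\qquad s_1\le s\le s_3,\quad|y|\le R_0e^{s/2}.
\end{equation}

\smallskip
\textbf{Step 6.} \emph{Slow decay of the gradient and conclusion.}
Since $F(s_1)=\eta$, Lemma~\ref{alpha}(ii) and \eqref{bal} give $\alpha_i(s_1+2)\ge c\eta$ for every $i$. Recall that $\alpha_i\le CF_i$. By Lemma~\ref{har}(ii),
\begin{equation}\label{start}
W_i(s_4,y)\ge c\eta\qquad\text{for }|y|\le2Y,\quad\text{where }s_4:=s_1+3.
\end{equation}
By \eqref{Fs}, \eqref{bal} and \eqref{poly}, there is $C_5$ such that, for $s\in[s_4,s_3]$,
\begin{equation}\label{loss}
h_{i+1}'+1-e^{h_{i+2}-d_{i+1}}\le C_5\eta(1+|y|^\nu).
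\end{equation}
We construct a subsolution of \eqref{W} of the form
$$\underline W_i=\omega(s)e^{h_{i+1}(s)}\psi,\qquad\psi=1-\lambda(s)|y|^\nu,\qquad\lambda(s)=C_5\eta+\tfrac14Y^{-\nu}e^{s_4-s},$$
with $\omega>0$, on the set $\{s_4\le s\le s_3,\ \psi\ge0\}$. On this set $|y|\le\lambda^{-1/\nu}\le Ce^{s/\nu}\le R_0e^{s/2}$, because $\eta\ge F(s)\ge ce^{-s}$. We also have $\lambda'\ge-\lambda$ and $\lambda\le\frac12Y^{-\nu}$. By \eqref{loss},
$$\frac{\partial_s\underline W_i-\cL_i\underline W_i+\underline W_i-e^{V_{i+1}}\underline W_{i+1}}{\omega e^{h_{i+1}}}\le\frac{\omega'}\omega\psi+I,$$
where
$$I=\lambda|y|^\nu+\lambda\cL_i|y|^\nu+C_5\eta(1+|y|^\nu)\psi.$$
For $|y|\ge Y$, \eqref{pow} gives $I\le(3-\nu/4)\lambda|y|^\nu\le0$. For $|y|\le Y$, we have $\psi\ge1/2$, so $I\le C_6\lambda\psi$. Thus $(\underline W_i)$ is a subsolution for
$$\omega(s)=c_0\eta\exp\Bigl(-C_6\int_{s_4}^s\lambda\,d\sigma\Bigr).$$

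At $s=s_4$, the set $\{\psi\ge0\}$ is contained in $\{|y|\le2Y\}$. So $\underline W_i\le W_i$ at that time if the constant $c_0$ is small, by \eqref{start} and \eqref{bal}. On the lateral boundary, $\underline W_i=0\le W_i$. The comparison principle for the cooperative system \eqref{W} gives $W_i\ge\underline W_i$.

Finally, $\int_{s_4}^{s_3}\lambda\,d\sigma\le C_5\eta D+1\le C$ by \eqref{D} and \eqref{eta}. Hence $W_i(s_3,y)\ge c\eta$ for $|y|\le3$. Together with \eqref{Fs}, this yields
$$c_1\eta\le a_i(s_3)\le F(s_3)\le\eta/\Lambda,$$
where $c_1>0$ depends neither on $\Lambda$ nor on $A$. Choosing $\Lambda>1/c_1$, and then $A$ large, we reach a contradiction. So $Q$ is bounded, and both theorems are proved. \qed

\end{document}
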